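\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\a{\mathfrak q}
\def\R{\mathbb R}

\begin{document}
\title[Nonlocal diffusion on the half line]{A short proof of the asymptotic behavior for a nonlocal diffusion equation on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cort\'azar, Elgueta, Quir\'os and Wolanski which describes, uniformly in space, the large time behavior of solutions to $u_t=J*u-u$ on the half line with zero exterior data. The solution lies between two odd solutions of the equation on the whole line, whose behavior is read off from the sine transform. These bounds leave a gap, which we close by letting the evolution act for a fixed time before and after applying them. No near-field barriers, convergence rates or matching are needed. The proof is self-contained, and it uses neither the smoothness of the kernel nor the second moment of the initial data.
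\end{abstract}

\maketitle

\section{Introduction}

This note deals with the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{eq:main}
\begin{cases}
u_t(x,t)=(J*u)(x,t)-u(x,t),\quad&x\ge 0,\ t>0,\\
u(x,t)=0,&x<0,\ t>0,\\
u(x,0)=u_0(x),&x\ge0.
\end{cases}
\end{equation}
Throughout, the kernel $J$ is bounded, nonnegative, even and nonincreasing in $\R_+$, has integral one, and vanishes outside $(-d,d)$. The datum $u_0$ is a bounded function in $L^1(\R_+,(1+x)\,dx)$, and may change sign.

\medskip

\noindent\textsc{Main result. } Two functions enter the asymptotic profile. The first is the dipole solution of the heat equation with diffusivity $\a=\frac12\int_\R J(z)z^2\,dz$,
$$
D_\a(x,t)=\partial_x\Big((4\pi\a t)^{-1/2}e^{-x^2/(4\a t)}\Big).
$$
The second is the solution of the stationary problem
\begin{equation}\label{eq:stationary}
J*\phi=\phi\quad\text{in }[0,\infty),\qquad \phi=0\quad\text{in }(-d,0),\qquad \phi(x)-x\in L^\infty(\R_+).
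\end{equation}

\begin{teo}\label{thm:main}
Problem~\eqref{eq:stationary} has exactly one solution $\phi$. If $u$ solves~\eqref{eq:main} with $u_0\in L^1(\R_+,(1+x)\,dx)\cap L^\infty(\R_+)$, and $M_1^*=\int_0^\infty u_0\phi\,dx$, then
\begin{equation}\label{eq:result}
\sup_{x\ge0}\frac{t^{3/2}}{x+1}\Big|u(x,t)+2M_1^*\frac{\phi(x)}{x}D_\a(x,t)\Big|\to0\quad\text{as }t\to\infty.
\end{equation}
\end{teo}

Here $D_\a(x,t)/x$ is extended to $x=0$ by continuity. This is the main theorem of Cort\'azar, Elgueta, Quir\'os and Wolanski~\cite{CEQW}, who assume in addition that $J$ is smooth and that $u_0$ has a finite second moment.

\medskip

\noindent\textsc{Idea of the proof. } Let $S_t$ be the solution operator of~\eqref{eq:main}, and let $u_0\ge0$. Odd reflection about $0$ gives a lower bound for $u$, and odd reflection about $-d$ an upper bound. Up to a common Gaussian factor, the resulting bounds for $t^{3/2}u(x,t)$ behave as
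$$
x\int_0^\infty y\,u_0(y)\,dy\qquad\text{and}\qquad (x+d)\int_0^\infty (y+d)\,u_0(y)\,dy.
$$
Both have the form claimed in the theorem, with $x$ or $x+d$ in the two places where $\phi$ should be. Now write $u(\cdot,t+2s)=S_sS_tS_su_0$ with $s$ fixed, and use the bounds only for the middle factor. As $S_s$ is symmetric, this replaces $x$ and $x+d$, in both places, by their images under $S_s$. These images enclose $\phi$ and differ by $d\,S_s1$, which tends to zero as $s\to\infty$.

\medskip

\noindent\textsc{Earlier proofs. } The two reflections are due to~\cite{CEQW}, and so is the idea of restarting at a late time to identify $M_1^*$. They serve there to obtain the far-field limit. To reach the boundary, that paper derives a convergence rate from moment estimates and an expansion of Ignat and Rossi~\cite{IR}. It then builds new barriers in regions $0\le x\le\mu t^\beta$, with $1/4<\beta<1/2$, and matches them with the far field. Uniqueness for~\eqref{eq:stationary} takes a separate argument. The sequel~\cite{CEQW2}, on exterior domains, also treats the two fields separately, and uses estimates for the derivatives of the stationary solution.

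Our observation is that the reflections already suffice, once they are estimated in the weighted norm of~\eqref{eq:result} and a second factor $S_s$ is placed at the end. The weighted estimate, Lemma~\ref{lem:odd}, is a variant of the expansions in~\cite{DZ,IR}. We prove it by the usual separation of low and high frequencies, as in~\cite{CCR}.

\medskip

\noindent\textsc{Random walks. } Theorem~\ref{thm:main} is a continuous time counterpart of the local limit theorems for random walks conditioned to stay positive, which are known for far more general step distributions. Their proofs rely on fluctuation theory~\cite{C,D,VW}, or deduce the local theorem from a conditioned central limit theorem~\cite{DW,DW2,GX}. The version of Grama and Xiao~\cite{GX}, uniform in both endpoints, is the closest to~\eqref{eq:result}. A reflection principle for general walks is developed in~\cite{DTW}.

Our formula for $\phi$ is the standard one for the harmonic function of the killed walk. Cutting time into three pieces and reversing the last one is also a known device~\cite{DW,GX}, as is running a fixed number of steps which is sent to infinity afterwards~\cite{GLL}. Here the reflections handle the middle piece and both end pieces have fixed length, so that no conditioned limit theorem is required. None of the cited results is used in our proofs.

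\medskip

\noindent\textsc{Organization of the paper. } We construct $\phi$ in Section~\ref{sec:stationary}. Section~\ref{sec:far} contains the reflection bounds, from which the decay of $S_t1$ and the uniqueness of $\phi$ follow. The gap between the bounds is closed in Section~\ref{sec:near}.

\medskip

\noindent\textit{Notations. } For $x\ge0$ we set
$$
\ell(x)=x,\qquad \rho(x)=x+d,\qquad G(x)=\frac{e^{-x^2/(4\a)}}{2\sqrt\pi\,\a^{3/2}},\qquad G_t(x)=G(x/\sqrt t),
$$
and we write $\|f\|_\rho=\sup_{x\ge0}|f(x)|/\rho(x)$. Since $-2D_\a(x,t)=t^{-3/2}xG_t(x)$, the limit~\eqref{eq:result} is equivalent to
\begin{equation}\label{eq:goal}
\|t^{3/2}u(\cdot,t)-M_1^*\phi\, G_t\|_\rho\to0\quad\text{as }t\to\infty.
\end{equation}
The symbol $o(1)$ stands for a quantity that tends to zero as $t\to\infty$, uniformly in $x\ge0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The stationary problem}\label{sec:stationary}

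For functions on $[0,\infty)$ define
$$
Pf(x)=\int_0^\infty J(x-y)f(y)\,dy,\qquad S_tf=e^{-t}\sum_{n=0}^\infty\frac{t^n}{n!}P^nf.
$$
Since $J$ is even and has integral one, $\int_\R J(x-y)(y+a)\,dy=x+a$ for every $a$. If $x\ge0$, the part of this integral over $y<0$ involves only $y\in(-d,0)$. This part is therefore nonpositive for $a=0$ and nonnegative for $a=d$, which gives
\begin{equation}\label{eq:linear}
\ell\le P\ell,\qquad P\rho\le\rho.
\end{equation}

The operator $P$ preserves order, satisfies $P1\le1$, and is symmetric, that is, $\int_0^\infty g\,Pf=\int_0^\infty f\,Pg$ for $f,g\ge0$. Together with~\eqref{eq:linear}, this shows that $P$ does not increase the supremum norm, the norm $\|\cdot\|_\rho$, or the norm of $L^1(\R_+,\rho\,dx)$. Hence $S_t=e^{t(P-I)}$ is a semigroup of symmetric, order preserving operators which do not increase these norms either. Problem~\eqref{eq:main} is the linear differential equation $u'=Pu-u$ in $L^1(\R_+,\rho\,dx)$, so its unique solution is $u(\cdot,t)=S_tu_0$.

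\begin{prop}\label{prop:phi}
Problem~\eqref{eq:stationary} has a solution $\phi$ such that, for all $s\ge0$,
\begin{equation}\label{eq:enclose}
0\le S_s\ell\le\phi\le S_s\rho\le\rho\quad\text{in }[0,\infty).
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eq:linear}, the sequence $P^n\ell$ is nondecreasing and bounded above by $\rho$. Its limit $\phi$ satisfies $\ell\le\phi\le\rho$, and $P\phi=\phi$ by monotone convergence. Extended by zero, it solves~\eqref{eq:stationary}. Since $S_s\phi=\phi$, applying $S_s$ to $0\le\ell\le\phi\le\rho$ gives~\eqref{eq:enclose}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Far-field bounds and mass decay}\label{sec:far}

\noindent\textsc{Odd solutions on the whole line. } The solution of $v_t=J*v-v$ in $\R$ with datum $g$ is
$$
T_tg=e^{-t}g+e^{-t}\sum_{n=1}^\infty\frac{t^n}{n!}J^{*n}*g,
$$
where $J^{*n}$ is the $n$-th convolution power of $J$.

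\begin{lema}\label{lem:odd}
Let $g\in L^1(\R,(1+|x|)\,dx)$ be odd and bounded, and let $m=\int_0^\infty yg(y)\,dy$. Then
$$
t^{3/2}\,T_tg(x)=m\,xG_t(x)+o(1)\rho(x),\qquad x\ge0.
$$
\end{lema}

\begin{proof}
Put
$$
\hat J(\xi)=\int_\R J(z)\cos(\xi z)\,dz,\qquad \tilde g(\xi)=\int_0^\infty g(y)\sin(\xi y)\,dy.
$$
We have $(1-\hat J(\xi))/\xi^2\to\a>0$ as $\xi\to0$, $|\hat J(\xi)|<1$ for $\xi\neq0$, and $\hat J(\xi)\to0$ as $\xi\to\infty$. As $\hat J$ is continuous, there is $c\in(0,1)$ such that
$$
1-\hat J(\xi)\ge c\xi^2\quad\text{for }0\le\xi\le1,\qquad |\hat J(\xi)|\le1-c\quad\text{for }\xi\ge1.
$$
Also, $\hat J\tilde g$ is integrable, since both factors are in $L^2$ by Plancherel's theorem.

The function $T_tg-e^{-t}g$ is odd, integrable and continuous, and $|e^{t\hat J}-1|\le t|\hat J|e^{t|\hat J|}$. Thus Fourier inversion applies at every point, and gives
$$
T_tg(x)=e^{-t}g(x)+\frac2\pi\int_0^\infty e^{-t}\big(e^{t\hat J(\xi)}-1\big)\tilde g(\xi)\sin(x\xi)\,d\xi.
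$$
For $\xi\ge1$ the integrand is bounded in absolute value by $te^{-ct}|\hat J\tilde g|$. Hence, uniformly in $x$,
$$
T_tg(x)=\frac2\pi\int_0^1e^{-t(1-\hat J(\xi))}\tilde g(\xi)\sin(x\xi)\,d\xi+O(te^{-ct}),\qquad t\ge1.
$$
On the other hand, differentiating the Fourier representation of the Gaussian we get
$$
t^{-3/2}xG_t(x)=-2D_\a(x,t)=\frac2\pi\int_0^\infty e^{-\a t\xi^2}\xi\sin(x\xi)\,d\xi.
$$
We subtract $m$ times this identity from the previous one, use $|\sin(x\xi)|\le x\xi$, and substitute $\xi=\eta/\sqrt t$. This bounds $|t^{3/2}T_tg(x)-m\,xG_t(x)|$ by
$$
\frac{2x}\pi\int_0^\infty\Big|\chi_{\{\eta\le\sqrt t\}}\,e^{-t(1-\hat J(\eta/\sqrt t))}\,\frac{\tilde g(\eta/\sqrt t)}{\eta/\sqrt t}-me^{-\a\eta^2}\Big|\,\eta^2\,d\eta+O(t^{5/2}e^{-ct}).
$$
The quotient $\tilde g(\xi)/\xi$ is bounded by $\int_0^\infty y|g(y)|\,dy$, and tends to $m$ as $\xi\to0$. So the integrand, which does not depend on $x$, tends to zero pointwise and is at most $C\eta^2(e^{-c\eta^2}+e^{-\a\eta^2})$. Dominated convergence finishes the proof.
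\end{proof}

\noindent\textsc{The two reflections. } The next step is the only one that uses the monotonicity of $J$.

\begin{prop}\label{prop:bounds}
Let $f\in L^1(\R_+,\rho\,dx)$ be nonnegative and bounded. Then, in $[0,\infty)$,
$$
\Big(\int_0^\infty \ell f\Big)\,\ell\,G_t-o(1)\rho\;\le\; t^{3/2}S_tf\;\le\;\Big(\int_0^\infty \rho f\Big)\,\rho\,G_t+o(1)\rho.
$$
\end{prop}

\begin{proof}
If $g$ is odd and bounded, then so is $J*g$, and
$$
(J*g)(x)=\int_0^\infty K(x,y)g(y)\,dy,\qquad K(x,y)=J(x-y)-J(x+y).
$$
For $x,y\ge0$ we have $|x-y|\le x+y$ and $J(x+y+2d)=0$, so that
\begin{equation}\label{eq:kernels}
0\le K(x,y)\le J(x-y)=K(x+d,y+d).
\end{equation}
Let $g^-$ be the odd function equal to $f$ in $(0,\infty)$. Let $g^+$ be the odd function equal to $0$ in $[0,d)$ and to $f(\cdot-d)$ in $[d,\infty)$. Then
$$
g^\pm(x)\ge0\quad\text{and}\quad g^-(x)\le f(x)\le g^+(x+d)\qquad\text{for }x\ge0.
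$$
These inequalities pass from $(g^-,f,g^+)$ to $(J*g^-,Pf,J*g^+)$. Indeed, for $x\ge0$, \eqref{eq:kernels} gives $(J*g^\pm)(x)\ge0$ and
$$
(J*g^-)(x)\le Pf(x)\le\int_0^\infty K(x+d,y+d)g^+(y+d)\,dy\le (J*g^+)(x+d).
$$
Iterating, and summing with the weights $e^{-t}t^n/n!$, we obtain
$$
T_tg^-(x)\le S_tf(x)\le T_tg^+(x+d),\qquad x\ge0.
$$
Now apply Lemma~\ref{lem:odd} to $g^-$, for which $m=\int_0^\infty\ell f$, and to $g^+$, for which $m=\int_0^\infty\rho f$. The result follows because $G_t(x+d)\le G_t(x)$ and $\rho(x+d)\le2\rho(x)$.
\end{proof}

\noindent\textsc{Mass decay. } By symmetry, the mass of $u(\cdot,t)$ equals $\int_0^\infty u_0\,S_t1$. We need its decay in the following form.

\begin{coro}\label{cor:mass}
We have $\|S_t1\|_\rho\to0$ as $t\to\infty$. As a consequence, the solution to~\eqref{eq:stationary} is unique.
\end{coro}

\begin{proof}
For every $R>0$ we have $1\le\chi_{[0,R]}+\rho/R$, and hence
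$$
\|S_t1\|_\rho\le\|S_t\chi_{[0,R]}\|_\rho+1/R.
$$
The first term on the right is $O(t^{-3/2})$ by Proposition~\ref{prop:bounds}. Let $t\to\infty$ and then $R\to\infty$.

The difference $\psi$ of two solutions to~\eqref{eq:stationary} is bounded and satisfies $P\psi=\psi$. Therefore $|\psi|=|S_t\psi|\le\|\psi\|_\infty S_t1\to0$ at every point of $[0,\infty)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limit up to the boundary}\label{sec:near}

The Gaussian $G_t$ varies slowly when $t$ is large, so it can be taken outside $S_s$ for fixed $s$.

\begin{lema}\label{lem:slow}
If $0\le h\le\rho$, then $\|S_s(hG_t)-G_t\,S_sh\|_\rho\le s\,d\,\|G'\|_\infty\,t^{-1/2}$.
\end{lema}

\begin{proof}
The value $P^nf(x)$ depends only on the values of $f$ within distance $nd$ of $x$. At such points $G_t$ differs from $G_t(x)$ by at most $nd\|G'\|_\infty t^{-1/2}$. Since $P^n$ preserves order and $P^nh\le\rho$,
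$$
|P^n(hG_t)(x)-G_t(x)P^nh(x)|\le nd\,\|G'\|_\infty\,t^{-1/2}\rho(x).
$$
Multiply by $e^{-s}s^n/n!$ and sum, using that $\sum_n ne^{-s}s^n/n!=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:phi} and Corollary~\ref{cor:mass} give the existence and uniqueness of $\phi$, so it remains to prove~\eqref{eq:goal}. By linearity we may assume that $u_0\ge0$. Fix $s>0$, and let
$$
M^-=\int_0^\infty u_0\,S_s\ell,\qquad M^+=\int_0^\infty u_0\,S_s\rho,\qquad N=\int_0^\infty u_0\,\rho.
$$
We use Proposition~\ref{prop:bounds} with $f=S_su_0$. By the symmetry of $S_s$, the two integrals appearing there are $M^-$ and $M^+$. Thus
$$
M^-\ell\,G_t-o(1)\rho\le t^{3/2}u(\cdot,t+s)\le M^+\rho\,G_t+o(1)\rho.
$$
Next we apply $S_s$ to these inequalities. By Lemma~\ref{lem:slow}, and since $S_s\rho\le\rho$,
\begin{equation}\label{eq:squeeze}
M^-(S_s\ell)\,G_t-o(1)\rho\le t^{3/2}u(\cdot,t+2s)\le M^+(S_s\rho)\,G_t+o(1)\rho.
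\end{equation}

The expected profile $M_1^*\phi\,G_t$ lies between the same two main terms. Indeed, \eqref{eq:enclose} gives $0\le M^-\le M_1^*\le M^+\le N$, and so
\begin{equation}\label{eq:profile}
M^-S_s\ell\le M_1^*\phi\le M^+S_s\rho.
\end{equation}
Moreover, $S_s\rho-S_s\ell=d\,S_s1\le d\|S_s1\|_\rho\,\rho$. Hence $M^+-M^-\le dN\|S_s1\|_\rho$, and
\begin{equation}\label{eq:gap}
M^+S_s\rho-M^-S_s\ell=(M^+-M^-)S_s\rho+M^-d\,S_s1\le 2dN\|S_s1\|_\rho\,\rho.
\end{equation}
Since $0\le G_t\le G(0)$, we deduce from~\eqref{eq:squeeze}--\eqref{eq:gap} that
\begin{equation}\label{eq:shifted}
\limsup_{t\to\infty}\|t^{3/2}u(\cdot,t+2s)-M_1^*\phi\,G_t\|_\rho\le 2dNG(0)\|S_s1\|_\rho.
\end{equation}

It remains to remove the time shift. By~\eqref{eq:squeeze}, $\|t^{3/2}u(\cdot,t+2s)\|_\rho$ stays bounded as $t\to\infty$, so we may replace $t^{3/2}$ by $(t+2s)^{3/2}$ in~\eqref{eq:shifted}. We may also replace $G_t$ by $G_{t+2s}$, because $\phi\le\rho$ and $|\partial_tG_t|\le\sup_z|zG'(z)|/(2t)$. Therefore
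$$
\limsup_{t\to\infty}\|t^{3/2}u(\cdot,t)-M_1^*\phi\,G_t\|_\rho\le 2dNG(0)\|S_s1\|_\rho.
$$
The left-hand side does not depend on $s$, and the right-hand side tends to zero as $s\to\infty$ by Corollary~\ref{cor:mass}. This proves~\eqref{eq:goal}.
\end{proof}

\noindent\emph{Remark. } The companion result of~\cite{CEQW} for the local problem $u_t=u_{xx}$, $u(0,t)=0$, follows from the last step in the proof of Lemma~\ref{lem:odd}. In that case $u(x,t)=\frac2\pi\int_0^\infty e^{-t\xi^2}\tilde u_0(\xi)\sin(x\xi)\,d\xi$. The same use of dominated convergence gives $\sup_{x>0}t^{3/2}x^{-1}|u(x,t)+2mD_1(x,t)|\to0$, with $m=\int_0^\infty yu_0(y)\,dy$.

\end{document}
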